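\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rs}{\mathcal{R}^{\mathrm{sh}}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\dT}{\mathsf{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\med}{\operatorname*{median}}

\begin{document}
\title{Uniformly More Powerful Summary Statistics Knockoffs with Family-wise Error Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
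\maketitle

\begin{abstract}
The multiple-knockoff filter of Yu, Gu, Chen and He selects features from $Z$-scores with finite-sample control of the family-wise error rate (FWER). Its output is random, and under correlation its power need not tend to one as the signals grow. We remove both defects without giving up error control or power. We first rearrange each knockoff statistic by a shadow coupling. The new filter has the same error guarantee under the same assumptions. In the Gaussian model for $Z$-scores, it is strictly more powerful for every nonnull feature, effect vector and correlation matrix. It also detects every signal above an explicit threshold, whose order is optimal among rules that dominate the original filter on every set of signals. We then prove that all admissible FWER rules are nonrandomized. This yields a nonrandomized admissible rule with the same level, strictly higher power and no power ceiling.
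\end{abstract}

\section{Introduction}

A confirmatory genetic study asks which variants are associated with a trait given all the others, and aims to report no false ones. Often the analyst has only the marginal $Z$-scores and the correlation matrix of the variants. The task is then to test many hypotheses of conditional independence from summary statistics while controlling the family-wise error rate (FWER).

Knockoffs \citep{bc,cfjl} solve such problems without a model for the response. \citet{js} obtained FWER control from one knockoff copy, but at level $\alpha<1/2$ their power is at most $2\alpha$. \citet{rwc} aggregate repeated runs. \citet{yu} combined multiple knockoffs \citep{gz} with GhostKnockoff \citep{he} and obtained a filter that needs only summary statistics, avoids the bound $2\alpha$, and controls the FWER in finite samples.

\citet{yu} leave two problems open. With correlated features, the power of their filter can level off below one. Its output also varies with the knockoff draw. Later work offers penalized regression statistics \citep{chen} and closed testing bounds on the false discovery proportion \citep{lmg}. For the false discovery rate, \citet{sf} optimize the knockoff statistic under a prior, and \citet{lfl} enlarge the rejection set by conditional calibration. None of these gives a FWER rule that solves the two problems and is guaranteed never to be less powerful.

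In this article we obtain such a rule. Theorem~\ref{thm:main} gives an explicit filter with the error guarantee of \citet{yu}, strictly higher power at every alternative of the Gaussian model for $Z$-scores, and no ceiling. Theorem~\ref{thm:adm} shows that it can be improved to a rule that is nonrandomized and admissible. That theorem applies to any valid rule, so it also covers knockoff filters with other statistics. Proposition~\ref{prop:limits} shows that our detection threshold has the best possible order, and that merely enlarging the rejection set cannot remove the ceiling.

We use several earlier ideas. The decomposition in Lemma~\ref{lem:split} is a multiple-knockoff form of the whitening of \citet{lf}. Shadows and shadow couplings are due to \citet{bj16,bj21}, and their explicit formula to \citet{bhn}. Improving a test by matching two conditional moments goes back to \citet{mt}. It implies that nonrandomized rules form a complete class when each hypothesis has its own risk \citep{cs}, but it does not preserve the FWER. For removal of randomization in other settings, see \citet{rosset}, who optimize a fixed power criterion, and \citet{ld}, who treat Gaussian tests with one null constraint. Perturbations with vanishing marginals appear in \citet{gkrs}.

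Section~\ref{sec:method} presents the method and the two theorems. Section~\ref{sec:comp} treats computation and gives an explicit nonrandomized rule. Section~\ref{sec:power} studies the limits of improvement and finite sample sizes, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the appendices.

\section{Methodology}\label{sec:method}

\subsection{Problem Statement}

Let $(\mathbf{x}_i,y_i)$, $i=1,\dots,n$, be independent copies of $(\mathbf{X},Y)$. Here $\mathbf{X}\sim N(\mathbf{0},\bS)$ for a known positive definite $p\times p$ correlation matrix $\bS$. The law of $Y$ given $\mathbf{X}$ is arbitrary, provided that $\mathbf{y}\ne\mathbf{0}$ almost surely. We test $H_j:Y\perp X_j\mid\mathbf{X}_{-j}$ and write $\Hn$ for the set of true nulls. We observe only
\[
\bZ=\|\mathbf{y}\|^{-1}\sum_{i=1}^n\mathbf{x}_iy_i ,
\]
which is the usual vector of $Z$-scores when $\|\mathbf{y}\|^2=n$. A \emph{rule} is a possibly randomized map from $\bZ$ to a subset $\mathcal{S}$ of $\{1,\dots,p\}$. It is \emph{valid} if $\PP(\mathcal{S}\cap\Hn\neq\emptyset)\le\alpha$ for every $n$ and every response law.

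We compare power in the standard model for $Z$-scores,
\[
\PP_{\bb}:\qquad \bZ\sim N(\bS\bb,\bS),\qquad \bb\in\mathbb{R}^p,
\]
in which feature $j$ is nonnull when $\beta_j\ne0$. Section~\ref{sec:n} transfers the comparisons to the linear model with finite $n$. A rule $\mathcal{S}'$ \emph{dominates} $\mathcal{S}$ if $\PP_{\bb}(j\in\mathcal{S}')\ge\PP_{\bb}(j\in\mathcal{S})$ whenever $\beta_j\ne0$. A valid rule is \emph{admissible} if no valid rule dominates it with strict inequality somewhere.

\begin{lemma}\label{lem:valid}
\textup{(i)} If $I\subseteq\Hn$, the law of $\bZ_I$ given $\bZ_{-I}$ is the same as under $\PP_0$.
\textup{(ii)} A valid rule satisfies $\PP_0(\mathcal{S}\cap I\ne\emptyset\mid\bZ_{-I})\le\alpha$ almost surely for every $I$. In particular, it controls the FWER under every $\PP_{\bb}$.
\end{lemma}

\subsection{GhostKnockoff}

Fix $M$ and $\bD=\operatorname{diag}(s_1,\dots,s_p)$ with $0\prec\bD\preceq\frac{M+1}{M}\bS$. (A feature with $s_j=0$ would equal its own copies.) GhostKnockoff sets $\widetilde\bZ^0=\bZ$ and draws $\widetilde\bZ^1,\dots,\widetilde\bZ^M$ from a Gaussian law given $\bZ$. Under $\PP_0$, these vectors are jointly centred Gaussian with
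\begin{equation}\label{eq:cov}
\operatorname{Cov}(\widetilde\bZ^m,\widetilde\bZ^{m'})=\bS-\bD+\bD\,1\{m=m'\}.
\end{equation}
\citet{yu} use the statistics
\begin{equation}\label{eq:W}
\kappa_j=\arg\max_m(\widetilde Z_j^m)^2,\qquad
\tau_j=(\widetilde Z_j^{\kappa_j})^2-\med_{m\ne\kappa_j}(\widetilde Z_j^m)^2 .
\end{equation}
Put $W_j=\tau_j$ if $\kappa_j=0$, and $W_j=-\tau_j$ otherwise. Their filter selects
\begin{equation}\label{eq:filter}
\R=\{j:W_j>t_v\},
\end{equation}
where $t_v$ is the $v$-th largest of the numbers $(-W_l)_+$, or zero if $v>p$. They prove that $\R$ is valid when $1-\{M/(M+1)\}^v\le\alpha$. We assume this inequality, $v\ge1$ and $M\ge3$ throughout. The last condition is automatic if $\alpha<1/3$. Note that $\R$ can only grow when any $W_l$ increases.

Under $\PP_{\bb}$, the score $Z_j$ has mean $(\bS\bb)_j$, while its copies have mean $(\bS\bb)_j-s_j\beta_j$. If the second mean is larger in absolute value, scaling up $\bb$ drives the power for feature $j$ to zero. This causes a power ceiling.

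\subsection{Shadow Statistics}

Let $\bar Z_j$ be the average of $\widetilde Z_j^0,\dots,\widetilde Z_j^M$, let $\omega=\sqrt{M/(M+1)}$, and define
\begin{equation}\label{eq:split}
a_j=\bar Z_j/\sqrt{s_j},\qquad g_{jm}=(\widetilde Z_j^m-\bar Z_j)/\sqrt{s_j},\qquad u_j=g_{j0}/\omega .
\end{equation}
The vector $\bg_j=(g_{j0},\dots,g_{jM})$ lies in the hyperplane of vectors with sum zero. Let $Q_\theta$ be the Gaussian law on this hyperplane with identity covariance and mean $\theta\mathbf{d}$, where $\mathbf{d}=\omega(1,-1/M,\dots,-1/M)$ is a unit vector. If $\bg\sim Q_\theta$, then $u=g_0/\omega=\mathbf{d}^\dT\bg\sim N(\theta,1)$.

\begin{lemma}\label{lem:split}
\textup{(i)} Under $\PP_{\bb}$, the vectors $\bar\bZ,\bg_1,\dots,\bg_p$ are independent, and $\bg_j\sim Q_{\theta_j}$ with $\theta_j=\omega\sqrt{s_j}\,\beta_j$.
\textup{(ii)} For any response law, the null $\bg_j$ are independent with law $Q_0$, and are independent of $\bar\bZ$ and the nonnull $\bg_l$.
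\end{lemma}

We can therefore work with one feature at a time. Fix $a\in\mathbb{R}$, and let $W=W(a,\bg)$ be the signed statistic computed from the scores $\zeta_m=a+g_m$. Then $W_j=s_jW(a_j,\bg_j)$. Write $\gamma=N(0,1)$, with density $\phi$ and distribution function $\Phi$. Under $Q_0$, define
\[
\chi(t)=\EE(u\mid W=t),\qquad \mu_w=Q_0(u\in\cdot\,,\,W\le w),\qquad \nu_w=Q_0(\chi(W)\in\cdot\,,\,W\le w).
\]
Write $\nu\preceq\mu$ if $\int f\,d\nu\le\int f\,d\mu$ for all convex $f$. Jensen's inequality gives $\nu_w\preceq\mu_w\le\gamma$. Since $Q_\theta(W\le w)=\int e^{\theta t-\theta^2/2}d\mu_w(t)$, lowering $\mu_w$ in the order $\preceq$ gains power for all $\theta$ at once. The difficulty is to do so consistently for all $w$.

Let $\Psi_\mu(k)=\int(k-t)_+\,d\mu(t)$, and let $\conv G$ be the largest convex function below $G$. We use the following result (\citealp[Lemma 4.6 and Theorem 4.8]{bj16}; \citealp{bhn}). Suppose that $\nu\preceq\mu\le\gamma$ for some measure $\mu$. Then among all such $\mu$ there is a unique smallest one for $\preceq$, the \emph{shadow} $S(\nu)$. It satisfies $S(\nu')\le S(\nu)$ whenever $\nu'\le\nu$, and
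\begin{equation}\label{eq:hull}
\Psi_{\gamma-S(\nu)}=\conv(\Psi_\gamma-\Psi_\nu).
\end{equation}

The measures $S(\nu_w)\le\gamma$ increase with $w$ and have total mass $Q_0(W\le w)$. Hence
\begin{equation}\label{eq:shadow}
Q_0(u\in\cdot\,,\,W^*\le w)=S(\nu_w),\qquad w\in\mathbb{R},
\end{equation}
defines a joint law in which $u\sim\gamma$ and $W^*$ has the null law of $W$. Let $F_a(\cdot\mid u)$ be the conditional law of $W^*$ given $u$. We call a draw from $F_a(\cdot\mid u)$ the \emph{shadow statistic}, whatever the law of $u$.

\subsection{Inference with FWER Control}

\begin{algorithm}[ht]
\caption{Shadow FWER filter}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\bZ$, $\bS$, $\bD$, $M$ and $v$.
\STATE Draw the knockoff copies and compute $(a_j,u_j)$ by \eqref{eq:split}.
\STATE Independently for each $j$, draw from $F_{a_j}(\cdot\mid u_j)$ and multiply by $s_j$ to get $W_j^*$.
\STATE \textbf{Output:} the set $\Rs$ given by \eqref{eq:filter} with $W_j^*$ in place of $W_j$.
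\end{algorithmic}
\end{algorithm}

Below, $c$ and $C$ denote positive constants that depend only on $M$ and may change from line to line.

\begin{theorem}\label{thm:main}
The following statements hold for all $p$, $\bS$ and $\bD$.
\begin{itemize}
\item[\textup{(a)}] \textup{(Error control.)} For every $n$ and every response law,
\[
\PP(\Rs\cap\Hn\neq\emptyset)\le1-\Big(\frac{M}{M+1}\Big)^v\le\alpha,\qquad \EE|\Rs\cap\Hn|\le \frac vM .
\]
\item[\textup{(b)}] \textup{(Uniform gain.)} For every $\bb$ and every set function $f$ that is nondecreasing under inclusion, $\EE_{\bb}f(\Rs)\ge\EE_{\bb}f(\R)$. Moreover,
\[
\PP_{\bb}(j\in\Rs)>\PP_{\bb}(j\in\R)\qquad\text{whenever }\beta_j\ne0 .
\]
\item[\textup{(c)}] \textup{(No ceiling.)} Let $0<\epsilon<1$, $L=\log(2p/\epsilon)$ and $\Gamma=\|(\bS-\bD)\bb\|_\infty$. Then $\PP_{\bb}(j\in\Rs)\ge1-\epsilon$ whenever
\begin{equation}\label{eq:thr}
s_j^2\beta_j^2\ge C\big(L+\Gamma\sqrt L\big).
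\end{equation}
\item[\textup{(d)}] \textup{(Best replacement.)} Fix $a$. Let $W'$ be any randomized function of $\bg$ that has the null law of $W$ and is stochastically at least $W$ under every $Q_\theta$. Then $W^*$ is stochastically at least $W'$ under every $Q_\theta$.
\end{itemize}
\end{theorem}

If $\bb$ is multiplied by an amplitude $A$, the left side of \eqref{eq:thr} is quadratic in $A$ and the right side grows at most linearly. So every nonnull feature is found with probability tending to one, whatever the signs and correlations.

\begin{rmk}\normalfont
Part (a) is the guarantee of \citet{yu}, with no new assumption. Part (b) covers the expected number of true discoveries, the probability of finding all signals, and the probability of finding at least one signal in any given region. Other statistics, such as those based only on $|g_{jm}|$, also avoid the ceiling, but they carry no guarantee against losing power elsewhere.
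\end{rmk}

The shadow filter still uses a knockoff draw. The next theorem shows that this randomness can always be removed.

\begin{theorem}\label{thm:adm}
Every valid rule is dominated by an admissible valid rule, and every admissible valid rule is almost everywhere a function of $\bZ$. In particular, there is a nonrandomized, admissible, valid rule $\R^\star$ such that $\PP_{\bb}(j\in\R^\star)>\PP_{\bb}(j\in\R)$ whenever $\beta_j\neq0$, and $\PP_{\bb}(j\in\R^\star)\ge1-\epsilon$ under \eqref{eq:thr}.
\end{theorem}

Thus a valid knockoff procedure is inadmissible whenever its output depends on the knockoff draw with positive $\PP_0$-probability. This holds for any choice of statistics and any way of aggregating runs.

\section{Computational Strategy}\label{sec:comp}

\subsection{Computing the Shadow Statistics}

Put $G_w=\Psi_\gamma-\Psi_{\nu_w}$. By \eqref{eq:hull}, for almost every $u$,
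\[
F_a\big((-\infty,w]\mid u\big)=1-\frac{(\conv G_w)''(u)}{\phi(u)} .
\]
This formula also provides a version that is measurable in $a$. The function on the right depends on $M$ but not on $\bS$, $\bD$, $n$ or $p$, so it can be tabulated once. The shadow filter then adds $p$ one-dimensional draws to the procedure of \citet{yu}. Our guarantees refer to exact evaluation.

\subsection{Explicit Nonrandomized Inference}

The rule $\R^\star$ solves an infinite-dimensional convex program. We now give an explicit substitute. Let $\mathcal{S}$ be any rule, and let $\mathcal{K}\subseteq\mathcal{S}$ be a part of its output that we keep. Put
\[
\pi_j(\bz)=\PP(j\in\mathcal{S}\mid\bZ=\bz),\qquad k_j(\bz)=\PP(j\in\mathcal{K}\mid\bZ=\bz).
\]
For fixed $\bz_{-j}$, let $q$ be the conditional law of $Z_j$ under $\PP_0$. Choose an interval $A_j(\bz_{-j})$ with
\begin{equation}\label{eq:match}
\int_{A_j}z_j^i\,(1-k_j)\,dq=\int z_j^i\,(1-\pi_j)\,dq,\qquad i=0,1,
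\end{equation}
and select $\mathcal{S}^\circ=\mathcal{K}\cup\{j:Z_j\notin A_j(\bZ_{-j})\}$.

\begin{proposition}\label{prop:int}
Such intervals exist, and $\mathcal{S}^\circ$ dominates $\mathcal{S}$. For every response law,
\[
\PP(\mathcal{S}^\circ\cap\Hn\ne\emptyset)\le\PP(\mathcal{K}\cap\Hn\ne\emptyset)+\EE|(\mathcal{S}\setminus\mathcal{K})\cap\Hn| .
\]
The gain in power is strict for every $\bb$ with $\beta_j\ne0$ if $k_j<\pi_j<1$ on a set of positive measure.
\end{proposition}

Two choices are useful. First, take $\mathcal{K}=\mathcal{S}$ when $|\mathcal{S}|\ge2$ and $\mathcal{K}=\emptyset$ otherwise. The bound then equals the FWER of $\mathcal{S}$, so any valid rule is explicitly improved at its own level. Second, take $\mathcal{S}=\Rs$ and $\mathcal{K}=\emptyset$. Then $\mathcal{S}^\circ$ is nonrandomized, has the two power properties of $\R^\star$, and has FWER at most $v/M$. At $\alpha=0.05$ this choice uses $M=20$, where the original filter uses $M=19$.

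\section{Power Analysis}\label{sec:power}

\subsection{Correlation Structure and the Limits of Improvement}

Take $v=1$ and $\alpha=1/(M+1)$. In a block of features with all correlations equal to $1/2$, take $s_j=(M+1)/(2M)$. For a feature independent of the others, take $s_j=1$. These values solve the semidefinite program used by \citet{yu}.

\begin{proposition}\label{prop:limits}
\textup{(i)} Let $p=2$, with correlation $1/2$, and let $\bb=A(1,-\delta)$ for a sufficiently small fixed $\delta>0$. As $A\to\infty$, every valid rule $\R'$ that always contains $\R$ has $\PP_{\bb}(2\in\R')\to0$, whereas $\PP_{\bb}(2\in\Rs)\to1$.

\textup{(ii)} Let features $1,\dots,p-1$ form one block, and let feature $p$ be independent of them. Let $\R'$ be a valid rule with
\[
\PP_{\bb}(\R'\cap N\ne\emptyset)\ge\PP_{\bb}(\R\cap N\ne\emptyset)
\]
for every $\bb$ and every set $N$ of nonnull features. If $\bb=A\mathbf{e}_1+b\,\mathbf{e}_p$ with $\sqrt{\log p}\le A\le p^{1/4}$ and $b^2\le cA\sqrt{\log p}$, then $\PP_{\bb}(p\in\R')\le\alpha+o(1)$ as $p\to\infty$.
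\end{proposition}

Part (i) explains why we improve the distribution of the rejection set and do not simply enlarge it. In part (ii), $s_p=1$ and $\Gamma=A/2$, so for fixed $\epsilon$ the shadow filter detects feature $p$ once $b^2$ exceeds a constant multiple of $A\sqrt{\log p}$. The dependence of \eqref{eq:thr} on $\Gamma$ and $p$ therefore cannot be improved by any valid rule satisfying Theorem~\ref{thm:main}(b).

\subsection{Sample Size}\label{sec:n}

Consider the linear model $Y=\mathbf{b}^\dT\mathbf{X}+\sigma\varepsilon$, where $\varepsilon\sim N(0,1)$ is independent of $\mathbf{X}$. Scale it so that $h^2=\mathbf{b}^\dT\bS\mathbf{b}=1-\sigma^2\in(0,1)$. Put $r=\|\mathbf{y}\|$, so that $r^2\sim\chi_n^2$.

\begin{proposition}\label{prop:n}
Condition on $\mathbf{y}$ and suppose that $\sigma r\ge2$. For every nondecreasing set function $f$ with values in $[0,1]$,
\[
\EE f(\Rs)\ge\EE f(\R)-\exp\{-\sigma^2r^2/(8h^2)\}.
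\]
The domination in Proposition~\ref{prop:int} holds up to the same error, and that in Theorem~\ref{thm:adm} up to $2h^2$. If $\bb=r\mathbf{b}$ satisfies \eqref{eq:thr}, each of $\Rs$ and $\R^\star$ misses feature $j$ with probability at most $\epsilon/\sigma$.
\end{proposition}

For the explicit rules, the possible loss is thus exponentially small in $n$. The effective signal $r\mathbf{b}$ is still limited by the sample size, as \citet{yu} observed. The ceiling that we remove is the one caused by correlation.

\section{Discussions}\label{sec:disc}

Under the assumptions of \citet{yu}, their filter can be replaced by a rule that has the same FWER guarantee, is strictly more powerful under every $\PP_{\bb}$ with a nonnull feature, has no ceiling, uses no randomization, and cannot be uniformly improved. The proof of the inequality for $f$ in Theorem~\ref{thm:main}(b) uses only the monotonicity of \eqref{eq:filter}, so it applies to any filter that is monotone in the signed statistics.

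Some limitations remain. The rule with all of these properties is obtained by an existence argument. Of the explicit rules, the shadow filter keeps the exact level but is randomized, and the nonrandomized interval rule has the slightly larger bound $v/M$. We do not claim that either is admissible. We also do not claim that the dependence of \eqref{eq:thr} on $s_j$ is optimal. Finally, our results are theoretical, and the size of the gain on genetic data remains to be measured.

\begin{appendices}

\section{Proofs of Lemmas 1 and 2}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
(i) Since $\mathbf{X}$ has a positive density, the hypotheses $H_j$, $j\in I$, imply $Y\perp\mathbf{X}_I\mid\mathbf{X}_{-I}$. In the Gaussian regression $\mathbf{X}_I=\mathbf{B}\mathbf{X}_{-I}+\mathbf{E}$, the residual $\mathbf{E}$ is therefore independent of $(\mathbf{X}_{-I},Y)$. So $\bZ_I-\mathbf{B}\bZ_{-I}=\sum_i\mathbf{E}_iy_i/\|\mathbf{y}\|$ has the law of $\mathbf{E}$ and is independent of $\bZ_{-I}$.

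(ii) For $I=\{1,\dots,p\}$, take $Y$ independent of $\mathbf{X}$. For other $I$, suppose that the conditional probability is at least $\alpha+\delta$ on a set $B$ of positive measure, with $\delta>0$. Take
\[
Y=\exp\big(K\xi+K^2\,1\{\mathbf{X}_{-I}\in B\}\big),
\]
where $\xi\sim N(0,1)$ is independent of $\mathbf{X}$. Then $I\subseteq\Hn$. Condition on all the $\xi_i$ and all the indicators, and suppose that some indicator equals one. As $K\to\infty$, the vector $\mathbf{y}/\|\mathbf{y}\|$ tends to a coordinate vector $\mathbf{e}_i$ with $\mathbf{x}_{i,-I}\in B$. The rows are conditionally independent and have densities. By continuity of translation and dilation in $L^1$, the law of $\bZ_{-I}$ tends in total variation to that of $\mathbf{x}_{i,-I}$. Hence $\PP(\bZ_{-I}\in B)$ is arbitrarily close to one when $n$ and then $K$ are large. By (i), the FWER then exceeds $\alpha$, a contradiction.

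The last claim holds because $d\PP_{\bb}/d\PP_0$ depends only on the nonnull coordinates of $\bZ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By \eqref{eq:cov}, under $\PP_0$ the $\bg_j$ are uncorrelated with $\bar\bZ$, and
\[
\operatorname{Cov}(g_{jm},g_{lm'})=1\{j=l\}\big(1\{m=m'\}-1/(M+1)\big).
\]
This proves (i) for $\bb=\mathbf{0}$. In general, the likelihood ratio is proportional to $e^{\bb^\dT\bZ}=e^{\bb^\dT\bar\bZ}\prod_je^{\theta_ju_j}$, which proves (i).

The vector $\bZ_{-\Hn}$ is a linear function of $\bar\bZ$ and the nonnull $\bg_l$. So statement (ii) holds under the Gaussian conditional law of $\PP_0$ given any value of $\bZ_{-\Hn}$. By Lemma~\ref{lem:valid}(i), this is also the true conditional law.
\end{proof}

\section{Estimates for One Feature}

Expectations in this appendix are under $Q_0$, and $|B|$ denotes Lebesgue measure. Write $\bg=u\mathbf{d}+\bg^\perp$. Then $g_0^\perp=0$, and $\bg^\perp$ is a standard Gaussian vector of dimension $M-1$, independent of $u$. For $m\ge1$,
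\[
\zeta_0^2-\zeta_m^2=(u/\omega-g_m^\perp)\big(2a+\omega(1-1/M)u+g_m^\perp\big).
\]
Since $\omega(1-1/M)\ge1/2$, it follows that
\begin{equation}\label{eq:big}
W\ge(u-1)(2a+u/2-1)\qquad\text{if } a\ge0,\ u\ge2,\ \|\bg^\perp\|\le1 .
\end{equation}
In particular, $W>w$ if in addition $u\ge u_w:=4+2\sqrt w$. The map $(a,\bg)\mapsto(-a,-\bg)$ leaves $W$ unchanged and reflects $\mu_w$, $\nu_w$ and $S(\nu_w)$.

Under $Q_0$ the coordinates of $\bg$ are exchangeable. Given their unordered values, $|W|$ is fixed and $g_0$ is uniform on them. So $W>0$ with probability $1/(M+1)$, independently of $|W|$. Since the values sum to zero,
\begin{equation}\label{eq:sym}
\chi(-t)=-\chi(t)/M\qquad\text{for almost every } t>0 .
\end{equation}
Put $J_w=\Psi_{\mu_w}-\Psi_{\nu_w}\ge0$, so that $G_w=\Psi_{\gamma-\mu_w}+J_w$.

\begin{lemma}\label{lem:est}
\textup{(i)} If $w\ge0$, $\lambda\ge1$ and $|k|\le\lambda$, then $J_w(k)\ge e^{-C\lambda^2}$.
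\textup{(ii)} If $w\ge1$ and $B\subseteq(0,w]$ is a Borel set, then
\[
Q_0(W\in B\mid u)\le C|B|^{1/2},\qquad \min(1,|B|)\le Ce^{Cw}(1+|a|)\,Q_0(W\in B)^{1/M}.
\]
In particular, $W$ has no atoms.
\end{lemma}

\begin{proof}
(i) Let $\mathcal{F}$ be generated by the unordered values of $\bg$ and the sign of $W$. Then $W$ is $\mathcal{F}$-measurable, and Jensen's inequality gives
\[
J_w(k)\ge\EE\big[(k-u)_+-(k-\EE(u\mid\mathcal{F}))_+\,;\,W<0\big].
\]
With probability at least $e^{-C\lambda^2}$, two of the values exceed $\lambda+1$, two are below $-\lambda-1$, and $W<0$. Here we use $M+1\ge4$. On this event, given $\mathcal{F}$, the entry $g_0$ is uniform on $M$ of the values, which include one from each pair. The conditional Jensen gap equals the smaller of $\EE\{(k-u)_+\mid\mathcal{F}\}$ and $\EE\{(u-k)_+\mid\mathcal{F}\}$, so it is at least $1/M$.

(ii) If $W>0$, then $W=\zeta_0^2-(\zeta_m^2+\zeta_{m'}^2)/2$ for some $1\le m\le m'\le M$. Fix such a pair. Given $u$, and also $\zeta_{m'}$ if $m'\ne m$, the variable $\zeta_m$ is normal with variance at least $1/2$. The event in question confines $\zeta_m^2$ to a set of measure at most $2|B|$, and hence $\zeta_m$ to a set of measure at most $2\sqrt{2|B|}$. Summing over pairs proves the first bound.

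For the second bound, assume by reflection that $a\ge0$. Let $\rho=\min(1,|B|)>0$ and $\Lambda=1+a+\sqrt w$. The set $B'=B\cap[\rho/2,w]$ has measure at least $\rho/2$. Fix $\bg^\perp$ with $\|\bg^\perp\|\le c\rho/\Lambda$, and consider
\[
T(u)=\zeta_0^2-\med_{m\ge1}\zeta_m^2,\qquad 0\le u\le u_w .
\]
On this range, all $|\zeta_m|\le C\Lambda$. If $c$ is small, then $T(0)<\rho/2$, and the numbers $\zeta_m^2$ with $m\ge1$ differ from one another by less than $\rho/2$. So $W=T(u)$ whenever $T(u)\ge\rho/2$. Also $T(u_w)>w$ by \eqref{eq:big}, and $T$ is $C\Lambda$-Lipschitz. Hence $|T^{-1}(B')|\ge c\rho/\Lambda$. Integrating over $u$ and $\bg^\perp$ gives
\[
Q_0(W\in B)\ge c\,(\rho/\Lambda)^Me^{-u_w^2/2},
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:strict}
For all $\theta$ and $w$, $Q_\theta(W^*>w)\ge Q_\theta(W>w)$. The inequality is strict if $\theta\ne0$ and $w\ge0$.
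\end{lemma}

\begin{proof}
The inequality follows from $S(\nu_w)\preceq\mu_w$. Let $w\ge0$, and suppose that $S(\nu_w)=\mu_w$. By \eqref{eq:hull} and Lemma~\ref{lem:est}(i), $\conv G_w=G_w-J_w<G_w$ everywhere. The convex hull of a continuous function is affine on any interval where it lies strictly below the function. So $\Psi_{\gamma-\mu_w}$ is affine, that is, $\mu_w=\gamma$. This contradicts $Q_0(W>w)>0$. Therefore $\Psi_{\mu_w}-\Psi_{S(\nu_w)}$ is nonnegative, continuous and not identically zero. Two integrations by parts give, for $\theta\neq0$,
\[
\int e^{\theta t}\,d(\mu_w-S(\nu_w))=\theta^2\int e^{\theta k}\big(\Psi_{\mu_w}-\Psi_{S(\nu_w)}\big)(k)\,dk>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Let $w\ge1$ and $0<\epsilon<1/2$. If $\theta^2\ge C\{w+\log((2+|a|)/\epsilon)\}$, then $Q_\theta(W^*\le w)\le2\epsilon$.
\end{lemma}

\begin{proof}
By reflection, assume that $\theta<0$. Put $\lambda=[C_1\{w+\log((2+|a|)/\epsilon)\}]^{1/2}$, where $C_1$ is a large constant. We construct a convex function below $G_w$.

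\emph{Step 1: the range $k\le-\lambda$.} We split $\Psi_{\nu_w}(k)$ according to the sign of $W$. By \eqref{eq:sym} and Jensen's inequality,
\[
\EE[(k-\chi(W))_+;W<0]=\EE[(Mk+\chi(W))_+;W>0]\le\Psi_\gamma(Mk)\le e^{-k^2}\Psi_\gamma(k).
\]
The last step follows from $\Psi_\gamma(k)=\phi(k)\int_0^\infty xe^{kx-x^2/2}dx$ and $k<0$.

Next let $B_k=\{t\in(0,w]:\chi(t)<k\}$. By Lemma~\ref{lem:est}(ii),
\[
\EE[(k-\chi(W))_+;0<W\le w]=\EE[k-u;W\in B_k]\le C|B_k|^{1/2}\Psi_\gamma(k).
\]
Jensen's inequality gives $\EE e^{t\chi(W)}\le e^{t^2/2}$ for all $t$, so $Q_0(W\in B_k)\le e^{-k^2/2}$. Thus
\[
\min(1,|B_k|)\le Ce^{Cw}(1+|a|)e^{-k^2/(2M)}.
\]
For large $C_1$ we obtain $\Psi_{\nu_w}(k)\le\epsilon\Psi_\gamma(k)$, that is,
\begin{equation}\label{eq:s1}
G_w(k)\ge(1-\epsilon)\Psi_\gamma(k),\qquad k\le-\lambda .
\end{equation}

\emph{Step 2: the range $k\ge-\lambda$.} We claim that
\begin{equation}\label{eq:s2}
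G_w(k)\ge e^{-C\lambda^2}(1+k_+),\qquad k\ge-\lambda .
\end{equation}
For $|k|\le\lambda$ this follows from Lemma~\ref{lem:est}(i). For $k\ge\lambda$, we may assume that $\lambda\ge u_w+2$. By \eqref{eq:big} and reflection, the event $\{W>w,\ |u|\le u_w+1\}$ has probability at least $e^{-Cw}$. Hence
\[
G_w(k)\ge\EE[(k-u)_+;W>w]\ge e^{-Cw}(k-\lambda+1)\ge e^{-Cw}\frac{1+k}{1+\lambda},
\]
which proves \eqref{eq:s2}.

\emph{Step 3: the convex minorant.} Let $k_0=-C_2\lambda$ with $C_2\geq1$, and let $\eta$ be the restriction of $(1-\epsilon)\gamma$ to $(-\infty,k_0]$. By \eqref{eq:s1}, $\Psi_\eta\le G_w$ on $(-\infty,-\lambda]$. For $k\ge-\lambda$,
\[
\Psi_\eta(k)\le\Psi_\gamma(k_0)+\Phi(k_0)(k-k_0)\le e^{-k_0^2/2}(1+|k_0|+k_+).
\]
By \eqref{eq:s2}, this is at most $G_w(k)$ if $C_2$ is large. Since $\Psi_\eta$ is convex, \eqref{eq:hull} gives $\Psi_\eta\le\Psi_{\gamma-S(\nu_w)}$. For $\theta<0$ we have $e^{\theta t}=\theta^2\int e^{\theta k}(k-t)_+\,dk$. Therefore
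\[
Q_\theta(W^*>w)=\int e^{\theta t-\theta^2/2}\,d(\gamma-S(\nu_w))\ge\int e^{\theta t-\theta^2/2}\,d\eta=(1-\epsilon)\Phi(k_0-\theta).
\]
This is at least $1-2\epsilon$ when $|\theta|\ge|k_0|+\sqrt{2\log(1/\epsilon)}$.
\end{proof}

\section{Proof of Theorem 1}

(a) Condition on $\bar\bZ$ and on all variables attached to nonnull features. By Lemma~\ref{lem:split}(ii) and \eqref{eq:shadow}, the null $W_j^*$ are independent, each with the law of $s_jW(a_j,\bg)$ under $Q_0$. Given also their magnitudes, their signs are independent and positive with probability $1/(M+1)$. We now repeat the counting argument of \citet{yu}. List the nulls by decreasing magnitude. A selected null must be positive and must precede the $v$-th negative null. The number of such nulls is stochastically at most the number of successes before the $v$-th failure in independent trials with success probability $1/(M+1)$. That number is zero with probability $\{M/(M+1)\}^v$ and has mean $v/M$.

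(b) We prove more. Let $\ell\ge0$ be $\PP_0$-integrable and convex in each coordinate separately. Then
\begin{equation}\label{eq:cvx}
\EE_0[\ell(\bZ)f(\Rs)]\ge\EE_0[\ell(\bZ)f(\R)].
\end{equation}
Replace $W_j$ by $W_j^*$ for $j=1,\dots,p$ in turn. At step $j$, condition on $\bar\bZ$ and on all variables attached to the other features. Since $Z_j=\bar Z_j+\omega\sqrt{s_j}\,u_j$, the weight $\ell(\bZ)$ is a convex function of $u_j$. The value of $f$ is a nondecreasing step function of the $j$-th statistic. Because $S(\nu_w)\preceq\mu_w$, the weighted probability of $\{W^*>w\}$ is at least that of $\{W>w\}$ for each $w$. So no step lowers the weighted expectation. This proves \eqref{eq:cvx}, and we apply it with $\ell=d\PP_{\bb}/d\PP_0$.

For strictness, take $f(\mathcal{S})=1\{j\in\mathcal{S}\}$ and replace feature $j$ first. It is selected exactly when its statistic exceeds a nonnegative threshold determined by the other statistics. By Lemmas~\ref{lem:split}(i) and~\ref{lem:strict}, this step is a strict gain if $\beta_j\ne0$.

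(c) Suppose that $W_l<0$. Since $M\ge3$, the median in \eqref{eq:W} is at least the second smallest of the $M$ values involved, and at most one of those values is the original. Thus
\[
(-W_l)_+\le\max_{m,m'\ge1}\big|(\widetilde Z_l^m)^2-(\widetilde Z_l^{m'})^2\big|\le2\max_{m\ge1}|\widetilde Z_l^m|\,\max_{m,m'\ge1}|\widetilde Z_l^m-\widetilde Z_l^{m'}| .
\]
Each knockoff score is normal with variance one and mean at most $\Gamma$ in absolute value. Each difference is $N(0,2s_l)$, where $s_l\le4/3$. Put $t_0=C_1(L+\Gamma\sqrt L)$. For large $C_1$, Gaussian tail bounds give $\PP_{\bb}(W_l<-t_0)\le\epsilon/(4p)$. By Lemma~\ref{lem:strict}, the same bound holds for $W_l^*$. So the threshold of the shadow filter exceeds $t_0$ with probability at most $\epsilon/4$.

Let $w=t_0/s_j$, so that $w\ge1$ and $w\ge cL$. With probability at least $1-\epsilon/4$,
\[
|\bar Z_j|\le\Gamma+s_j|\beta_j|+C\sqrt L,\qquad\text{and hence}\qquad |a_j|\le Cw+2|\theta_j| .
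\]
On this event, $w+\log\{4(2+|a_j|)/\epsilon\}\le C(w+|\theta_j|)$. Condition \eqref{eq:thr} makes $\theta_j^2=\omega^2s_j\beta_j^2$ as large a multiple of $w$ as we wish. So Lemma~\ref{lem:tail} applies with $\epsilon/4$ in place of $\epsilon$, and gives $\PP_{\bb}(W_j^*\le t_0\mid\bar\bZ)\le\epsilon/2$ on this event. Adding the three failure probabilities proves (c).

(d) The function $\theta\mapsto Q_\theta(W\le w)-Q_\theta(W'\le w)$ is nonnegative and vanishes at zero. So its derivative vanishes there, which means that $\EE[u;W'\le w]=\EE[u;W\le w]$ under $Q_0$. As this holds for all $w$, we have $\EE(u\mid W')=\chi(W')$. By Jensen's inequality, $\mu_w'=Q_0(u\in\cdot\,,W'\le w)$ satisfies $\nu_w\preceq\mu_w'\le\gamma$. Hence $S(\nu_w)\preceq\mu'_w$, and integrating $e^{\theta t-\theta^2/2}$ gives $Q_\theta(W^*\le w)\le Q_\theta(W'\le w)$. \qed

\section{Proof of Theorem 2}

\emph{Reduction to selection probabilities.} The power of a rule depends only on the functions $\pi_j(\bz)=\PP(j\in\mathcal{S}\mid\bZ=\bz)$. By Lemma~\ref{lem:valid}(ii), a valid rule satisfies
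\begin{equation}\label{eq:feas}
\EE_0\Big[\max_{j\in I}\pi_j(\bZ)\Bigm|\bZ_{-I}\Big]\le\alpha\quad\text{almost surely, for every nonempty } I.
\end{equation}
Conversely, let $\pi:\mathbb{R}^p\to[0,1]^p$ satisfy \eqref{eq:feas}. Set $\pi(\bz)=\mathbf{0}$ whenever, for some $I$, the inequality fails at $\bz_{-I}$. This changes $\pi$ on a null set and makes \eqref{eq:feas} hold everywhere. With an independent uniform variable $U$, the rule $\{j:\pi_j(\bZ)>U\}$ has selection probabilities $\pi$. Its FWER is $\EE\max_{j\in\Hn}\pi_j(\bZ)$, which is at most $\alpha$ by Lemma~\ref{lem:valid}(i).

\emph{Existence.} Fix a valid rule. Power is continuous in $\bb$, so domination implies the same inequalities at $\beta_j=0$. Let $\mathcal{D}$ be the set of $\pi$ that satisfy \eqref{eq:feas} and dominate the given rule. It is nonempty, bounded, convex and closed in $L^2(\PP_0)$, and so it is weakly compact. Average $\sum_j\EE_{\bb}\pi_j(\bZ)$ over $\bb\sim N(\mathbf{0},\bS^{-1}/2)$. This gives a continuous linear functional, because $N(\mathbf{0},3\bS/2)$ has a density in $L^2(\PP_0)$. Take a maximizer over $\mathcal{D}$. Any valid rule that dominates it also lies in $\mathcal{D}$. A strict gain at one $\bb$ would persist on an open set and increase the functional. So the maximizer is admissible.

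\emph{Randomized rules are inadmissible.} Suppose that $\pi$ satisfies \eqref{eq:feas} and that $0<\pi_j<1$ on a set of positive measure. Then there are $\epsilon>0$, a set $J\ni j$ and a bounded set $E$ of positive measure on which
\begin{itemize}
\item the ordering of $\pi_1,\dots,\pi_p$, including ties, is constant;
\item $\pi_l=\pi_j\in(\epsilon,1-\epsilon)$ for $l\in J$, and $|\pi_l-\pi_j|>\epsilon$ for $l\notin J$.
\end{itemize}
By continuity of translation in $L^1$, for small $\delta>0$ the set
\[
F=\{\bz:\bz+\delta\mathbf{m}\in E\text{ for all }\mathbf{m}\in\{-1,0,1\}^p\}
\]
has positive measure. Let $\Delta_i$ be the central second difference with step $\delta$ in coordinate $i$, and put $\eta=\Delta_1\cdots\Delta_p1_F$. This function is bounded and supported in $E$, and its integral along every line parallel to a coordinate axis is zero.

Let $\phi_{\bS}$ be the density of $\PP_0$. Choose $t>0$ with $|t\eta/\phi_{\bS}|\le\epsilon$. Define $\pi'_l=\pi_l+t\eta/\phi_{\bS}$ for $l\in J$, and $\pi_l'=\pi_l$ otherwise. For each $I$, the difference $\max_{l\in I}\pi'_l-\max_{l\in I}\pi_l$ is either identically $t\eta/\phi_{\bS}$ or identically zero. Since $\int\eta\,d\bz_I=0$, the left side of \eqref{eq:feas} is unchanged. For $l\in J$, the power changes by
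\[
t\int\eta(\bz)e^{\bb^\dT\bz-\bb^\dT\bS\bb/2}d\bz
=t\prod_{i=1}^p\{2\cosh(\delta\beta_i)-2\}\int_Fe^{\bb^\dT\bz-\bb^\dT\bS\bb/2}d\bz .
\]
This is always nonnegative, and is positive when all $\beta_i\ne0$. So the rule is inadmissible.

Finally, let $\R^\star$ be an admissible rule that dominates $\Rs$, and set it to $\emptyset$ on the null set where its selection probabilities are not all zero or one. Theorem~\ref{thm:main} gives its remaining properties. \qed

\section{Proofs of Propositions 1--3}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
The measure $(1-k_j)q$ has no atoms and is at least $(1-\pi_j)q$. Slide an interval of the required mass from the far left to the far right. Its first moment changes continuously, from at most the required value to at least that value. The first position satisfying \eqref{eq:match} defines $A_j$.

Put $\psi=(1-\pi_j)-(1-k_j)1_{A_j}$. This is the increase in the conditional probability of selecting $j$. It is nonpositive on $A_j$, nonnegative outside, and orthogonal to affine functions in $L^2(q)$. If $A_j$ is empty, a point or unbounded, these properties force $\psi=0$ almost everywhere. Otherwise, let $\ell$ be convex and subtract from it the affine function that agrees with it at the endpoints of $A_j$. The result has the same sign pattern as $\psi$, so $\int\ell\psi\,dq\ge0$. The inequality is strict if $\ell$ is strictly convex and $\psi$ is not almost everywhere zero. Since $\psi\ne0$ wherever $k_j<\pi_j<1$, taking $\ell(z_j)=e^{\beta_jz_j}$ proves both claims about power.

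For null $j$, Lemma~\ref{lem:valid}(i) and \eqref{eq:match} with $i=0$ give $\PP(j\in\mathcal{S}^\circ\setminus\mathcal{K})=\PP(j\in\mathcal{S}\setminus\mathcal{K})$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Let $\bb'=A\mathbf{e}_1$. Under $\PP_{\bb'}$, the score $Z_1$ has mean $A$ and its copies have means in $[A/3,A/2]$. So $\PP_{\bb'}(\kappa_1\ne0)\le Ce^{-cA^2}$. For any event $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\PP_{\bb}(E)^2\le\PP_{\bb'}(E)\exp\{(\bb-\bb')^\dT\bS(\bb-\bb')\}.
\end{equation}

(i) Feature $2$ is in $\R$ if $\kappa_1=\kappa_2=0$. Hence $\PP_{\bb'}(2\in\R)\ge\alpha-Ce^{-cA^2}$, and validity gives $\PP_{\bb'}(2\in\R'\setminus\R)\le Ce^{-cA^2}$. By \eqref{eq:cs}, $\PP_{\bb}(2\in\R'\setminus\R)\to0$ if $\delta^2<c$. Under $\PP_{\bb}$, the score $Z_2$ has mean $A(1/2-\delta)>0$, and its copies have mean larger by $s_2\delta A$. So $\PP_{\bb}(2\in\R)\to0$. The statement about $\Rs$ follows from Theorem~\ref{thm:main}(c).

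(ii) Let $N=\{2,\dots,p-1\}$ and $w=A\sqrt{\log p}/10$. We first work under $\PP_{\bb'}$. For $i\in N$, the variable $\bar Z_i$ has mean $A/2$ and variance at most one. By Markov's inequality, at least half of these variables exceed $A/4$, except with probability $2e^{-A^2/32}$. For each such $i$ and large $p$, \eqref{eq:big} shows that $\tau_i>w$ if $u_i\ge\frac12\sqrt{\log p}$ and $\|\bg_i^\perp\|\le1$. Given $\bar\bZ$, these events are independent and each has probability at least $p^{-1/2}$. Therefore
\[
\PP_{\bb'}\Big(\max_{i\in N}\tau_i\le w\Big)\le2e^{-A^2/32}+e^{-(p-2)/(2\sqrt p)},\qquad
\PP_{\bb'}(\tau_p\ge w)\le2(M+1)e^{-w/2},
\]
where the second bound uses $\tau_p\le\max_m(\widetilde Z_p^m)^2$.

The feature of $N$ with the largest $\tau_i$ has $\kappa_i=0$ with probability $\alpha$. It is then selected, provided that $\kappa_1=0$ and $\tau_p<\tau_i$. In the stated range of $A$, we conclude that
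\[
\PP_{\bb'}(\R\cap N\ne\emptyset)\ge\alpha-\Delta,\qquad \Delta=Ce^{-cA\sqrt{\log p}}.
\]
By continuity in $\bb$, the hypothesis on $\R'$ extends to the null set $N$, so $\R'$ obeys the same bound. Since $N\cup\{p\}$ is null under $\bb'$, validity gives $\PP_{\bb'}(p\in\R',\ \R'\cap N=\emptyset)\le\Delta$. The set $N$ is also null under $\bb$. By \eqref{eq:cs},
\[
\PP_{\bb}(p\in\R')\le\alpha+\big(e^{b^2}\Delta\big)^{1/2},
\]
and the last term tends to zero if the constant in the statement is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:n}]
Given $\mathbf{y}$, we have $\bZ\sim N(r\bS\mathbf{b},\,\bS-\bS\mathbf{b}\mathbf{b}^\dT\bS)$. This law, $\PP_0$ and $\PP_{r\mathbf{b}}$ differ only in the distribution of $x=\mathbf{b}^\dT\bZ/h$, which is $N(hr,\sigma^2)$, $N(0,1)$ and $N(hr,1)$ respectively. The density of the true law with respect to $\PP_{r\mathbf{b}}$ is at most $1/\sigma$. This gives the bound $\epsilon/\sigma$. It also shows that the total variation distance between them is at most $1-\sigma\le h^2$, which gives the error $2h^2$.

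The density of the true law with respect to $\PP_0$ is
\[
\ell(x)=\sigma^{-1}\exp\{r^2/2-(r-hx)^2/(2\sigma^2)\}.
\]
It is convex for $x\le x_0=(r-\sigma)/h$. Continue it beyond $x_0$ by its tangent line $\ell(x_0)\{1+h(x-x_0)/\sigma\}$. The resulting function $\tilde\ell$ is convex, and $\tilde\ell\ge\ell$. Both \eqref{eq:cvx} and the proof of Proposition~\ref{prop:int} apply to $\tilde\ell$, so the loss is at most $\int(\tilde\ell-\ell)\,d\gamma$. Since $\sigma r\ge2$, we have $x_0\ge1/\sigma$, and
\[
\int(\tilde\ell-\ell)\,d\gamma\le\ell(x_0)\phi(x_0)\Big(\frac1{x_0}+\frac{h}{\sigma x_0^2}\Big)\le2\phi\Big(\frac{\sigma r-1}{h}\Big)\le e^{-\sigma^2r^2/(8h^2)}.\qedhere
\]
\end{proof}

\end{appendices}
\end{document}
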